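\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title{Ferrimagnetism of fermions on a decorated square lattice at every repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the sublattice magnetizations of the half-filled Hubbard model on the decorated square (Lieb) lattice. Lieb's theorem fixes their sum and known inequalities fix their signs, but these results allow the antiparallel moment of the minority sublattice to vanish in the thermodynamic limit. We prove that this moment is nonzero for every $U>0$ and is of order $U/(U+t)$ throughout the crossover. The lower bound follows from an inequality between neighboring moments that holds on every imbalanced bipartite graph of bounded degree, without translation invariance. We also prove that the moment sets in as $\pi U/[32\,\Gamma(\frac58)^2\Gamma(\frac78)^2t]\simeq0.0402\,U/t$. The slope is obtained for arbitrary hopping imbalance and, at fixed total magnetization, for arbitrary level splitting.
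\end{abstract}

\maketitle

\section{Introduction}

Fermionic atoms in optical lattices realize the Hubbard model with adjustable interaction and geometry \cite{Bloch}. One geometry now available is the decorated square lattice \cite{Taie}, in which the sites of a square lattice (A) are joined through additional sites on the vertical (B) and horizontal (C) bonds. Signatures of ferrimagnetism have been observed in this system with a quantum gas microscope \cite{Lebrat}.

Lieb's theorem gives the half-filled ground state a spin $1/2$ per unit cell for every repulsion $U>0$ \cite{Lieb}. Using dynamical mean-field theory (DMFT), Noda, Koga, Kawakami and Pruschke described how this spin is distributed \cite{Noda}. At infinitesimal $U$ it resides on B and C. As $U$ grows, A acquires an opposite moment, and the flat-band ferromagnet turns into a Heisenberg ferrimagnet. Hartree-Fock theory \cite{Gouveia}, further DMFT work \cite{Kumar} and quantum Monte Carlo simulations \cite{Costa} support this picture.

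The moment on A is what distinguishes the two kinds of order, and the known theorems do not control its size. Shen, Qiu and Tian proved that the staggered order parameter is at least as large as the uniform one \cite{SQT,Tian,Tasaki}. Their inequality also holds, asymptotically with equality, for a ferromagnet that leaves A unpolarized. Recent rigorous comparisons with the Heisenberg model concern strong coupling, either in a fixed staggered field \cite{Miyao} or on hypercubic lattices \cite{Mishra}. We know of no earlier volume-independent lower bound on the A moment that covers weak or intermediate $U$.

In this paper we prove such a bound for all $U>0$, with the correct order in $U$ at both ends of the crossover. We also determine the onset of the moment exactly, although the flat band touches the dispersive bands and the free system has no gap. The main tool is Lieb's spin-reflection positivity. The closest earlier use of it is by Fauseweh \cite{Fauseweh}, who excluded superconductivity by showing that the smallness of a positive quantity spreads from site to site. That argument relies on compactness at fixed $U$. We apply a spreading argument to the local magnetization and make it quantitative and uniform in $U$.

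Section \ref{sec:method} sets up the model and the positivity method. Section \ref{sec:results} states and proves the results, including the dependence on level splitting and hopping imbalance. Section \ref{sec:summary} summarizes them.

\section{Hamiltonian and Method}
\label{sec:method}

Let $\Lambda=\cA\cup\cB$ be a finite connected bipartite graph with degrees at most $z$ and $|\cB|>|\cA|=p\ge1$. The Hamiltonian is
\begin{equation}
H=T+\Delta\sum_{x\in\cA}n_x-\frac U4\sum_x\Pi_x ,
\end{equation}
where $T=-\sum_{x,y,\sigma}t_{xy}c^\dagger_{x\sigma}c_{y\sigma}$ and $\Pi_x=-(2n_{x\uparrow}-1)(2n_{x\downarrow}-1)$. Thus $\Pi_x=1$ on a singly occupied site and $\Pi_x=-1$ otherwise. At fixed particle number the last term equals $U\sum_xn_{x\uparrow}n_{x\downarrow}$ up to a constant. The hoppings are real, symmetric and nonzero exactly on the edges, with $|t_{xy}|\le t$. We set $\Delta=0$ everywhere except in Theorem \ref{th:slope}.

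On the decorated square lattice we take $L\times L$ cells, $L\geq2$, with periodic boundaries. Here $\cA={\rm A}$, $\cB={\rm B}\cup{\rm C}$, $t^{\rm AB}=t$ and $t^{\rm AC}=Rt$ with $0<R\le1$.

By Lieb's theorem, the half-filled ground states form one multiplet of spin $S_0=(|\cB|-|\cA|)/2$. Let $E$ be their energy and $\Psi$ the normalized real member with $S^z=S_0$. Brackets $\langle\cdot\rangle$ refer to $\Psi$. With $\eta_x=1$ on $\cB$ and $\eta_x=-1$ on $\cA$, define
\begin{equation}
m_x=\eta_x\langle S^z_x\rangle ,\qquad \sum_{x\in\cB}m_x-\sum_{x\in\cA}m_x=S_0 .
\label{eq:sum}
\end{equation}
A positive $m_x$ on $\cA$ is therefore a moment opposite to the total spin.

\emph{Matrix representation.} Put $a_x=c_{x\downarrow}$ and $b_x=\eta_xc^\dagger_{x\uparrow}$ \cite{Shiba}. Represent them as $a_x=f_x\otimes1$ and $b_x=(-1)^N\otimes f_x$, where the $f_x$ are spinless fermions with number operator $N$. A state is then a matrix $W$ on the spinless Fock space, and
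\begin{equation}
H:\ W\mapsto KW+WK-\frac U4\sum_x\sigma_xW\sigma_x ,
\label{eq:matrix}
\end{equation}
with $K=-\sum t_{xy}f^\dagger_xf_y$ and $\sigma_x=2f^\dagger_xf_x-1$. Half filling means equal numbers $(j,j)$ of $a$ and $b$ particles. Lieb proved that the lowest state in each sector $(j,j)$ is unique and that its matrix is definite \cite{Lieb,Tasaki}.

We also use the standard fact that $G=H-E\ge0$ on the whole Fock space \cite{Fauseweh,Mishra}. Indeed, take the singular value decomposition $\sum_jw_j|u_j\rangle\langle v_j|$ of a state with fixed particle numbers. The matrices $\sum_jw_j|u_j\rangle\langle u_j|$ and $\sum_jw_j|v_j\rangle\langle v_j|$ are half filled and have the same norm. By $2\,{\rm Re}\,\alpha\bar\beta\le|\alpha|^2+|\beta|^2$, their mean energy in Eq.~(\ref{eq:matrix}) is no larger.

From now on $W>0$ is the matrix of $\Psi$, which lies in the sector $(p,p)$. Let $X,Y$ be real polynomials in the $f$'s and $f^\dagger$'s that raise $N$ by one. We write $X\circ Y=X(a)Y(b)$. This operator maps $W$ to $(-1)^pXWY^{\rm T}$. In particular $\eta_xS^-_x=f^\dagger_x\circ f^\dagger_x$, so $S^-\Psi$ has the matrix $(-1)^pW'$ with
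\[
W'=\sum_x\eta_xf^\dagger_xWf_x .
\]
Since $S^-\Psi$ is the lowest state in the sector $(p+1,p+1)$, $W'$ is definite.

To find its sign, let $w(\Gamma)$ be the diagonal element of $W$ at the configuration $\Gamma\subset\Lambda$. The diagonal of $S^+\Psi=0$ gives $\sum_{y\in\cB}w(\cA-x+y)=w(\cA)$ for each $x\in\cA$. The diagonal element of $W'$ at $\cA+y$ is $w(\cA)-\sum_{x\in\cA}w(\cA-x+y)$. Its sum over $y\in\cB$ is $2S_0w(\cA)>0$. Hence $W'>0$.

\emph{A positive functional.} Our basic object is
\begin{equation}
\ell(O)=\langle S^+O\rangle=\langle[S^+,O]\rangle .
\end{equation}
It has three properties.

(i) \emph{Stationarity.} $\ell(GO)=\ell(OG)=0$.

(ii) \emph{Locality.} Let $O$ act on $r$ sites and let $Z$ commute with the total spin. Then $\ell(OZ)=\langle[S^+,O]Z\rangle$, so $|\ell(OZ)|\le2r\|O\|\|Z\|$. The same bound holds for $\ell(ZO)$. No factor of the volume appears, although $\|S^-\Psi\|^2=2S_0$.

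(iii) \emph{Positivity.} The form
\[
(X,Y)=\ell(X\circ Y)=\Tr(W'XWY^{\rm T})
\]
is symmetric and positive semidefinite. We denote its seminorm by $\|X\|_*$. Likewise $\ell(Z_1(X\circ X)Z_2)\ge0$ whenever $Z_1$ and $Z_2$ conserve both particle numbers and preserve positive matrices. Examples are $\Pi_y$ and $e^{-s(G+\delta\Pi_y)}$ with $s\ge0$ and $0\le\delta\le U/4$. For the latter, expand in the interaction term of Eq.~(\ref{eq:matrix}); all coefficients are nonnegative.

The link with the magnetization is the identity
\begin{equation}
\|f^\dagger_x\|_*^2=2m_x ,
\end{equation}
which contains the known sign rule $m_x\ge0$.

The next lemma uses the fact that positivity survives when the repulsion on one site is reduced. Until the end of the proof of Theorem \ref{th:local}, constants in $\lesssim$ and $O(\cdot)$ depend only on $z$.

\begin{lemma}\label{lem:remove}
Choose units with $\max(U,t)=1$. Let $X$ be $f^\dagger_x$ or $f^\dagger_x\sigma_{y'}$, let $y$ be any site, and put
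\[
g(s)=\ell\big((X\circ X)e^{-sG}\Pi_y\big)\ge0 .
\]
For $0<\delta\le U/4$ and $0<\tau\le1$,
\begin{equation}
\frac1\tau\int_0^\tau g(s)\,ds\lesssim\frac{\|X\|_*^2}{\delta\tau}+\delta\tau .
\label{eq:avg}
\end{equation}
The same holds for $\tilde g(s)=\ell(\Pi_ye^{-sG}(X\circ X))$. Moreover
\begin{equation}
\|X\sigma_y\|_*^2\lesssim\|X\|_*/\sqrt U .
\label{eq:flip}
\end{equation}
\end{lemma}

\emph{Proof.} Duhamel's formula gives
\[
e^{-\tau(G+\delta\Pi_y)}=e^{-\tau G}-\delta\!\int_0^\tau\! e^{-sG}\Pi_ye^{-(\tau-s)G}ds+Z ,
\]
where $Z$ commutes with the total spin and $\|Z\|\le\delta^2\tau^2$. Multiply by $X\circ X$ on the left and apply $\ell$. Properties (i)--(iii) give
\[
0\le\|X\|_*^2-\delta\int_0^\tau g(s)\,ds+O(\delta^2\tau^2),
\]
which is Eq.~(\ref{eq:avg}). Multiplying on the right treats $\tilde g$.

By (i),
\begin{equation}
g^{(j)}(s)=\ell\big({\rm ad}_H^{\,j}(X\circ X)\,e^{-sG}\Pi_y\big),
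\label{eq:der}
\end{equation}
and this is $O(1)$ for $j\le3$ by (ii). Taking $\delta=U/4$ we obtain
\[
\|X\sigma_y\|_*^2=g(0)\lesssim\frac{\|X\|_*^2}{U\tau}+\tau .
\]
Choose $\tau=\|X\|_*/\sqrt U$. If this exceeds one, Eq.~(\ref{eq:flip}) follows from (ii), and if it vanishes we let $\tau\to0$. $\square$

\section{Ferrimagnetism from Weak to Strong Coupling}
\label{sec:results}

We begin with the dependence on $U$ at zero level splitting. The main result says that a polarized site forces each of its neighbors to polarize in the opposite direction.

\begin{theorem}\label{th:local}
There is $c>0$, depending only on $z$, such that for every $U>0$ and every edge $xy$,
\begin{equation}
m_x\ge c\,\frac U{U+t}\left(\frac{t_{xy}^2}{t^2}\,m_y\right)^{40}.
\label{eq:main}
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Suppose $|t_{xy}|\ge Rt$ on all edges. Then
\begin{equation}
M_\cA\equiv\sum_{x\in\cA}m_x\ge\frac cz\,\frac{U}{U+t}\,R^{80}\,|\cB|\left(\frac{S_0}{|\cB|}\right)^{40}.
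\label{eq:cor}
\end{equation}
On the decorated square lattice, $m_{\rm A}\ge c'R^{80}U/(U+t)$ for every $L$, with an absolute constant $c'>0$.
\end{corollary}

To deduce the corollary, choose a neighbor $x$ for each $y\in\cB$. No $x$ is chosen more than $z$ times. Now sum Eq.~(\ref{eq:main}) over $y$ and use Jensen's inequality with $\sum_{y\in\cB}m_y\ge S_0$. On the decorated square lattice, $S_0/|\cB|=1/4$, and $m_x$ is constant on each of A, B and C because $\Psi$ is unique.

The corollary also covers the dice lattice, the three-dimensional Lieb lattices, and their versions with disordered hoppings. It can be phrased as long-range order. Squares of sublattice spins have the same expectation in all members of the multiplet, so every ground state satisfies
\begin{equation}
\langle{\bf S}_\cA^2\rangle\ge M_\cA^2,\qquad
\langle({\bf S}_\cB-{\bf S}_\cA)^2\rangle\ge(S_0+2M_\cA)^2 .
\end{equation}
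The minority sublattice is thus ordered by itself. The staggered order parameter exceeds the uniform one by an extensive amount, which makes the inequality of Ref.~\cite{SQT} strict in the thermodynamic limit.

\emph{Proof of Theorem \ref{th:local}.} Put $\nu=t_{xy}^2m_y/t^2\le1/2$. We prove two estimates:
\begin{align}
m_x&\gtrsim\begin{cases}(U/t)\,\nu^8,&U\le t,\\ (t/U)^{16}\nu^8,&U\ge t,\end{cases}
\label{eq:weak}\\
m_x&\ge c_1\nu^2-c_2\,t/U,\qquad U\ge t .
\label{eq:strong}
\end{align}
For $U\le t$ the first gives the theorem. For $U\ge t$ we use the second if $t/U\le c_1\nu^2/(2c_2)$. Otherwise the first gives $m_x\gtrsim\nu^{32}\nu^8$.

\emph{Step 1: proof of Eq.~(\ref{eq:weak}).} Use units with $\max(U,t)=1$ and put $\mu=m_x/U$. Equation (\ref{eq:weak}) is equivalent to
\begin{equation}
t_{xy}^2m_y\lesssim\mu^{1/8},
\label{eq:goal}
\end{equation}
so we may assume $\mu\le1$. Applying Eq.~(\ref{eq:flip}) twice gives, for any site $y'$,
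\begin{equation}
U\|f^\dagger_x\sigma_{y'}\sigma_y\|_*\lesssim U^{3/4}\mu^{1/8}\le\mu^{1/8}.
\label{eq:two}
\end{equation}

Define $\psi=[K,f^\dagger_x]=-\sum_wt_{xw}f^\dagger_w$ and $\psi'=[K,\psi]$. The operator $O=f^\dagger_x\circ f^\dagger_x$ commutes with every $\Pi_w$. Hence
\begin{align*}
{\rm ad}_HO&=\psi\circ f^\dagger_x+f^\dagger_x\circ\psi,\\
{\rm ad}_H^2O&=\psi'\circ f^\dagger_x+2\psi\circ\psi+f^\dagger_x\circ\psi'+O_U .
\end{align*}
Here $O_U$ comes from the interaction. It is a sum of $O(1)$ terms
\[
\tfrac12Ut_{xw}\,(\sigma_{y'}f^\dagger_w)\circ(\sigma_{y'}f^\dagger_x),\qquad y'\in\{x,w\},
\]
and of the same terms with the two factors exchanged. Since $\sigma_{y'}f^\dagger_x=\pm f^\dagger_x\sigma_{y'}$, the Cauchy-Schwarz inequality and Eq.~(\ref{eq:two}) give $|\ell(O_U\Pi_y)|\lesssim\mu^{1/8}$.

Take $X=f^\dagger_x$ in Lemma \ref{lem:remove}. By Eq.~(\ref{eq:der}), Taylor's formula for $0\le s\le1$ reads
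\[
g(s)=\big\|(f^\dagger_x+s\psi+\tfrac12s^2\psi')\sigma_y\big\|_*^2+O(s^2\mu^{1/8}+s^3).
\]
Therefore
\begin{equation}
\|(f^\dagger_x+s\psi)\sigma_y\|_*^2\lesssim g(s)+s^2\mu^{1/8}+s^3 .
\label{eq:line}
\end{equation}

Now use Eq.~(\ref{eq:avg}) with $\delta=\min(U/4,\tau^2)$. Because $m_x/\delta\le4\mu/\tau^2$, the average of $g$ over $[0,\tau]$ is $\lesssim\mu/\tau^3+\tau^3$. As $g\ge0$, there are $s_1\in[0,\tau/3]$ and $s_2\in[2\tau/3,\tau]$ at which $g$ is at most three times its average. Subtracting the two corresponding vectors in Eq.~(\ref{eq:line}) gives
\[
\|\psi\sigma_y\|_*^2\lesssim\mu/\tau^5+\tau+\mu^{1/8}.
\]
With $\tau=\mu^{1/6}$, or $\tau\to0$ if $\mu=0$, this is $\lesssim\mu^{1/8}$.

The same argument for $\tilde g$ has $\sigma_y$ on the left and $-s$ in place of $s$. It gives $\|\sigma_y\psi\|_*^2\lesssim\mu^{1/8}$. Finally,
\[
\sigma_y\psi-\psi\sigma_y=-2t_{xy}f^\dagger_y ,
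\]
and $\|f^\dagger_y\|_*^2=2m_y$. This proves Eq.~(\ref{eq:goal}).

\emph{Step 2: a bound on the spin autocorrelation.} For Eq.~(\ref{eq:strong}) we set $t=1$ and $\epsilon=1/U\le1$. Let $Q_w=(1-\Pi_w)/2$ be the projector onto an empty or doubly occupied site $w$.

Let $F$ be $c_{w\uparrow}n_{w\downarrow}$ or $c^\dagger_{w\uparrow}(1-n_{w\downarrow})$. Each lowers the interaction energy by $U/2$, so
\[
0\le\langle F^\dagger GF\rangle=-\tfrac U2\|F\Psi\|^2+\langle F^\dagger[T,F]\rangle .
\]
Hence $\|F\Psi\|\lesssim\epsilon$. The two operators $F^\dagger F$ add up to $Q_w$, and so
\begin{equation}
\|Q_w\Psi\|\lesssim\epsilon .
\label{eq:doublon}
\end{equation}

The projectors $D_\pm=\frac12(1-Q_x)\pm S^z_x$ select a single up or down spin at $x$. On matrices they act by multiplication on both sides with $f_xf^\dagger_x$ and $f^\dagger_xf_x$, respectively. They therefore preserve positivity.

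Write $\chi_{\alpha\beta}(s)=\langle S^\alpha_xe^{-sG}S^\beta_x\rangle$ and keep $O=\eta_xS_x^-$. Using $[S^+,D_\pm]=\mp S^+_x$ and Eq.~(\ref{eq:doublon}), we find
\begin{align*}
\ell(Oe^{-sG}D_+)&=m_x+\eta_x(2\chi_{zz}-\chi_{-+})+O(\epsilon),\\
\ell(D_-e^{-sG}O)&=m_x+\eta_x(\chi_{+-}-2\chi_{zz})+O(\epsilon).
\end{align*}
Both are nonnegative by (iii). Their sum gives, uniformly in $s\ge0$,
\begin{equation}
\eta_x[\chi_{-+}(s)-\chi_{+-}(s)]\le2m_x+O(\epsilon).
\label{eq:auto}
\end{equation}

\emph{Step 3: the exchange field.} We evaluate the left side of Eq.~(\ref{eq:auto}) at times of order $1/\epsilon$. As in the usual strong-coupling expansion \cite{MGY}, write $T=T_++T_0+T_-$, where $T_\pm$ changes $\sum_wQ_w$ by $\pm2$. For $F=S^\pm_x$ define
\[
\tilde F=F+\epsilon[F,T_+-T_-].
\]
The interaction commutes with $F$, and its commutator with $T_\pm$ is $\pm UT_\pm$. Thus
\begin{equation}
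[H,\tilde F]=[T_0,F]+\epsilon\big[T,[F,T_+-T_-]\big].
\label{eq:dress}
\end{equation}

Let $P$ project onto single occupancy of all sites within distance two of $x$. Then $\|(1-P)\Psi\|$ and $\|(1-P)\tilde F\Psi\|$ are $O(\epsilon)$. The first term in Eq.~(\ref{eq:dress}) vanishes when multiplied by $P$ on either side. Consequently $\|G\tilde F\Psi\|\lesssim\epsilon$, and this term contributes $O(\epsilon^2)$ to $\langle\tilde F^\dagger G\tilde F\rangle$.

When the second term is placed between two projectors $P$, both hops must occur on the same bond $xw$. That bond contributes $\epsilon[F,T_-T_+]$, with $T_-T_+=4t_{xw}^2(\frac14-{\bf S}_x\cdot{\bf S}_w)$. Therefore
\[
\langle\tilde F^\dagger G\tilde F\rangle=\langle F^\dagger[H_x,F]\rangle+O(\epsilon^2),
\]
where $H_x=4\epsilon\sum_wt_{xw}^2\,{\bf S}_x\cdot{\bf S}_w$.

Take $s=\theta/\epsilon$ with $0\le\theta\le1$. We have $\|\tilde F-F\|\lesssim\epsilon$, and $|e^{-u}-1+u|\le u^2/2$ for $u\ge0$. It follows that
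\[
\langle F^\dagger e^{-sG}F\rangle=\langle F^\dagger F\rangle-s\langle F^\dagger[H_x,F]\rangle+O(\epsilon+\theta^2).
\]
The spin algebra gives
\begin{multline*}
S^-_x[{\bf S}_x\cdot{\bf S}_w,S^+_x]-S^+_x[{\bf S}_x\cdot{\bf S}_w,S^-_x]\\
=(1-Q_x)S^z_w+\tfrac12(S^+_xS^-_w-S^-_xS^+_w).
\end{multline*}
The last bracket has zero expectation in the real state $\Psi$. Since $\eta_w=-\eta_x$ for neighbors,
\[
\eta_x[\chi_{-+}-\chi_{+-}]=-2m_x+4\theta\sum_wt_{xw}^2m_w+O(\epsilon+\theta^2).
\]
All $m_w$ are nonnegative, so Eq.~(\ref{eq:auto}) yields $\theta\nu\le m_x+O(\epsilon+\theta^2)$. Choosing $\theta$ as a small multiple of $\nu$ proves Eq.~(\ref{eq:strong}) and the theorem. $\square$

\bigskip

We turn to the onset of the A moment on the decorated square lattice, now including the level splitting $\Delta$ and the hopping imbalance $R$. Define
\begin{gather*}
\varepsilon_{\rm B}=2t\cos(k_2/2),\qquad\varepsilon_{\rm C}=2Rt\cos(k_1/2),\\
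\varepsilon^2=\varepsilon_{\rm B}^2+\varepsilon_{\rm C}^2,\qquad\Omega=\sqrt{\Delta^2+4\varepsilon^2},
\end{gather*}
and let $\int_k$ denote the average over $k\in[-\pi,\pi]^2$. A fully polarized flat band carries the moments
\[
s_{\rm B}=\frac12\int_k\frac{\varepsilon_{\rm C}^2}{\varepsilon^2},\qquad
s_{\rm C}=\frac12\int_k\frac{\varepsilon_{\rm B}^2}{\varepsilon^2}.
\]

\begin{theorem}\label{th:slope}
Fix $R>0$ and $\Delta\in\mathbb R$. Let $\Psi$ be any lowest state with $N_\uparrow=2L^2$ and $N_\downarrow=L^2$; for $\Delta=0$ this is the ground state used above. Let $m_{\rm A},m_{\rm B},m_{\rm C}$ be any limit points, as $L\to\infty$, of the sublattice averages of $m_x$. Then, as $u=U/t\to0$,
\begin{align}
m_{\rm A}&=\gamma U+O(u^{4/3}\log^2u),\label{eq:slope}\\
m_{\rm B,C}&=s_{\rm B,C}+O(u\log^2u),\label{eq:jump}
\end{align}
where
\begin{equation}
\gamma=2\int_k\frac{s_{\rm B}\varepsilon_{\rm B}^2+s_{\rm C}\varepsilon_{\rm C}^2}{(\Delta^2+4\varepsilon^2)^{3/2}} .
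\label{eq:gamma}
\end{equation}
\end{theorem}

Equation (\ref{eq:gamma}) is the first-order Hartree value. The theorem shows that neither the degeneracy of the flat band nor the band touching changes it.

At $\Delta=0$, we combine it with Corollary \ref{cor} and the trivial bound $m_{\rm A}\le1/2$. In the thermodynamic limit this gives
\begin{equation}
c_R\,\frac U{U+t}\le m_{\rm A}\le C_R\,\frac U{U+t}\qquad\text{for all }U>0 ,
\label{eq:twosided}
\end{equation}
with positive constants that depend only on $R$. In particular, the factor $U/(U+t)$ in Theorem \ref{th:local} is optimal.

\emph{Proof of Theorem \ref{th:slope}.} Set $t=1$. Constants may now depend on $R$ and $\Delta$. All extensive quantities are taken per unit cell, and we omit terms that vanish as $L\to\infty$ at fixed $U$. Up to a constant, $H=H_0+U\cV$ with $\cV=\sum_xn_{x\uparrow}n_{x\downarrow}$.

The one-particle Hamiltonian $h$ has a flat band at zero energy and two dispersive bands $E_\pm=(\Delta\pm\Omega)/2$. In a suitable gauge the dispersive states are
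\[
|+\rangle=v_+|{\rm A}\rangle+v_-|\phi\rangle,\qquad
|-\rangle=v_-|{\rm A}\rangle-v_+|\phi\rangle ,
\]
where $|\phi\rangle=(\varepsilon_{\rm B}|{\rm B}\rangle+\varepsilon_{\rm C}|{\rm C}\rangle)/\varepsilon$, $v_\pm^2=|E_\pm|/\Omega$ and $v_+v_-=\varepsilon/\Omega$. If $\varepsilon=0$ is an allowed value, any eigenbasis may be used at that single momentum.

The function $\varepsilon$ has one conical zero, so the fraction of momenta with $\varepsilon\le\kappa$ is $\lesssim\kappa^2$. Since $|E_+E_-|=\varepsilon^2$, the fraction with $|E_\pm|\le\lambda$ is $\lesssim\lambda$.

\emph{Step 1: few quasiparticles are present.} Let $\Psi_0$ fill the lower band with both spins and the flat band with up spins. Its expectations are written $\langle\cdot\rangle_0$. Decompose $c_{x\sigma}=\alpha_{x\sigma}+\beta^\dagger_{x\sigma}$, where $\alpha$ and $\beta$ annihilate particles and holes relative to $\Psi_0$.

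Let $n$ be the mean number of these quasiparticles in $\Psi$, and let $e=\langle H_0\rangle-\langle H_0\rangle_0$. Each dispersive quasiparticle contributes $|E_\pm|$ to $e$, while flat-band quasiparticles contribute nothing.

In our sector, particles and holes are equal in number for each spin. Moreover, $d_\uparrow=\alpha_\uparrow$ and $d_\downarrow=\beta_\downarrow$ involve only dispersive modes. Thus $e$ controls the flat band as well: $n\lesssim\lambda+e/\lambda$ for every $\lambda>0$, and so
\begin{equation}
n\lesssim\sqrt e .
\label{eq:n}
\end{equation}

The variational principle gives $e\le U(\langle\cV\rangle_0-\langle\cV\rangle)$. We estimate the right side by inserting
\begin{equation}
n_{x\sigma}=\langle n_{x\sigma}\rangle_0+\alpha^\dagger\alpha-\beta^\dagger\beta+\alpha^\dagger\beta^\dagger+\beta\alpha
\label{eq:normal}
\end{equation}
into $\cV$. Normal-ordered terms that contain both a creator and an annihilator contribute $\lesssim n$ by the Cauchy-Schwarz inequality. Two other kinds of terms remain, together with their adjoints. Put $\lambda=U$ and $l=\log(1/U)$.

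The quadratic terms $\beta\alpha$ are diagonal in momentum, and each contains a factor $d_{k\sigma}$. They contribute
\begin{equation}
\lesssim\int_k\|d_{k\sigma}\Psi\|\lesssim\lambda+\sqrt{e\,l}.
\label{eq:pair}
\end{equation}
Here we used the Cauchy-Schwarz inequality and $\int_{|E_\pm|>\lambda}|E_\pm|^{-1}\lesssim l$.

The quartic term $\beta_\uparrow\alpha_\uparrow\beta_\downarrow\alpha_\downarrow$ is bounded by the average over $x$ of $\|d_{x\uparrow}d_{x\downarrow}\Psi\|$. Split $d_{x\sigma}=\sum_jd^j_{x\sigma}$, where $j=0$ collects the modes with $|E_\pm|\le\lambda$ and $j\ge1$ those with $2^{j-1}\lambda<|E_\pm|\le2^j\lambda$. There are $O(l)$ shells.

We have $\|d^j_{x\sigma}\|^2\lesssim2^j\lambda$. For $j\ge1$, the average of $\|d^j_{x\sigma}\Psi\|^2$ is $\lesssim e/(2^j\lambda)$. Let the operator from the higher shell act first. Then the pair of shells $(i,j)\ne(0,0)$ contributes $\lesssim2^{-|i-j|/2}\sqrt e$, and the pair $(0,0)$ contributes $\lesssim\lambda$. The total is $\lesssim\lambda+l\sqrt e$.

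Altogether $e\lesssim U(U+l\sqrt e)$. With Eq.~(\ref{eq:n}) this gives
\begin{equation}
e\lesssim U^2l^2,\qquad n\lesssim Ul .
\label{eq:apriori}
\end{equation}
Equations (\ref{eq:normal})--(\ref{eq:apriori}) prove Eq.~(\ref{eq:jump}).

\emph{Step 2: the A moment.} At each momentum the projector onto A is
\[
v_+^2|+\rangle\langle+|+v_-^2|-\rangle\langle-|+\frac\varepsilon\Omega\big(|+\rangle\langle-|+|-\rangle\langle+|\big).
\]
Fix a cutoff $\kappa$. The momenta with $\varepsilon\le\kappa$ contribute $\lesssim\kappa^2$ to $m_{\rm A}$.

For $\varepsilon>\kappa$, the two diagonal terms give no magnetization in $\Psi_0$. Each quasiparticle changes them by at most $|E_\pm|/\Omega\le|E_\pm|/(2\kappa)$. Their contribution is therefore $\lesssim e/\kappa$.

The off-diagonal term equals $[h,Y]$, with
\[
Y=\frac\varepsilon{\Omega^2}\big(|+\rangle\langle-|-|-\rangle\langle+|\big)\quad\text{for }\varepsilon>\kappa
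\]
and $Y=0$ otherwise. Let $\hat Y_\sigma$ be its second quantization for spin $\sigma=\pm1$, and put $\cY=\frac12\sum_\sigma\sigma\hat Y_\sigma$. Since $\langle[H,\cY]\rangle=0$, the off-diagonal contribution to $m_{\rm A}=-\langle S^z_{\rm A}\rangle$ is
\[
-\langle[H_0,\cY]\rangle=U\langle[\cV,\cY]\rangle ,
\]
where
\[
[\cV,\cY]=\frac12\sum_{x,\sigma}\sigma\,n_{x,-\sigma}[n_{x\sigma},\hat Y_\sigma].
\]

Each summand contains three fermion operators at the site $x$ and one in the orbital $Y|x\rangle$, whose squared norm is $\lesssim\log(1/\kappa)$. After normal ordering, every nonconstant term contains a quasiparticle operator at the site $x$. Moving it to the appropriate end of the product gives
\[
\big|\langle[\cV,\cY]\rangle-\langle[\cV,\cY]\rangle_0\big|\lesssim\sqrt{n\log(1/\kappa)} .
\]

It remains to evaluate the free expectation. Let $\rho_\sigma$ project onto the orbitals occupied in $\Psi_0$. Then $\langle[n_{x\sigma},\hat Y_\sigma]\rangle_0=\langle x|[Y,\rho_\sigma]|x\rangle$. For both spins and $\varepsilon>\kappa$,
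\[
[Y,\rho_\sigma]=\frac\varepsilon{\Omega^2}\big(|+\rangle\langle-|+|-\rangle\langle+|\big).
\]
Its diagonal elements on B and C are $-2\varepsilon_{\rm B}^2/\Omega^3$ and $-2\varepsilon_{\rm C}^2/\Omega^3$. The factor $\frac12\sum_\sigma\sigma\langle n_{x,-\sigma}\rangle_0$ equals $0$, $-s_{\rm B}$ and $-s_{\rm C}$ on A, B and C. Hence $\langle[\cV,\cY]\rangle_0=\gamma+O(\kappa)$, where the error comes from restoring the momenta with $\varepsilon\le\kappa$.

Collecting the errors,
\[
|m_{\rm A}-\gamma U|\lesssim\kappa^2+\frac e\kappa+U\kappa+U\sqrt{n\log(1/\kappa)} .
\]
The choice $\kappa=U^{2/3}$ and Eq.~(\ref{eq:apriori}) prove Eq.~(\ref{eq:slope}). $\square$

\bigskip

For the isotropic lattice at $\Delta=0$ we have $s_{\rm B}=s_{\rm C}=1/4$, which confirms the jump found in Ref.~\cite{Noda}. The slope is $\gamma=\frac1{16}\int_k\varepsilon^{-1}$. Expanding in powers of $\cos k_1+\cos k_2$ gives
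\[
\int_k\frac1\varepsilon=\frac1{2t}\sum_{j\ge0}\frac{(4j)!}{(j!)^4\,256^j}
=\frac1{2t}\,{}_3F_2(\tfrac14,\tfrac12,\tfrac34;1,1;1).
\]
By Clausen's formula the last function equals ${}_2F_1(\frac18,\frac38;1;1)^2$. Gauss's summation then yields
\begin{equation}
\gamma=\frac{\pi}{32\,\Gamma(\frac58)^2\,\Gamma(\frac78)^2\,t}\simeq\frac{0.0402}t .
\end{equation}

Next consider the level splitting. The slope (\ref{eq:gamma}) is positive, even in $\Delta$, and decreasing in $|\Delta|$. For $R=1$ it behaves as $2t^2/|\Delta|^3$ at large $|\Delta|$, whereas the limiting B and C moments do not depend on $\Delta$. This is a quantitative weak-coupling form of the return to flat-band ferromagnetism seen in DMFT \cite{Noda}.

Hopping imbalance has a different effect. Let $\Delta=0$ and $R\to0$. Then $s_{\rm B}=O(R)$, $s_{\rm C}\to1/2$ and $\int_k\varepsilon^{-1}=O(\log R^{-1})$, so the B term in Eq.~(\ref{eq:gamma}) vanishes. In the C term, the $k_2$ average of $\varepsilon_{\rm C}^2/\varepsilon^3$ concentrates at $k_2=\pi$ and tends to $1/(\pi t)$. Therefore
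\begin{equation}
\lim_{R\to0}\gamma=\frac1{8\pi t}\simeq\frac{0.0398}t .
\end{equation}
The initial slope stays finite, and close to its isotropic value, even as the C sites decouple from the chains. At arbitrary $U$, Theorem \ref{th:local} shows that every $R>0$ polarizes all three sublattices uniformly in $L$.

We end this section with the limits of these results. The exponent and constant in Theorem \ref{th:local} are not optimized, so the theorem gives no useful numerical value at intermediate $U$. We have not proved that $m_{\rm A}$ is continuous or monotonic in $U$, nor determined its limit as $R\to0$ at fixed $U$. For $\Delta\ne0$, Theorem \ref{th:slope} concerns the lowest state at fixed $N_\uparrow$ and $N_\downarrow$, and we do not claim that it is the absolute ground state. Reference \cite{Noda} invokes Lieb's theorem in this case, but a level splitting breaks the particle-hole symmetry that the theorem requires \cite{Costa}.

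\section{Summary and Discussions}
\label{sec:summary}

We have proved that the half-filled Hubbard model on the decorated square lattice has an antiparallel moment on its minority sublattice at every repulsion. The moment is of order $U/(U+t)$, and its initial slope is given exactly by Eq.~(\ref{eq:gamma}). A ferromagnet with an unpolarized A sublattice therefore occurs only in the limit $U\to0$. No threshold in $U$ separates it from the ferrimagnet. The lower bound is local, and it extends to all bipartite graphs of bounded degree with an extensive sublattice imbalance and hoppings bounded away from zero.

These statements are directly relevant to cold atoms, where the two spin populations are separately conserved and sublattice densities can be measured. The slope $\gamma$ also provides an exact benchmark for numerical methods in the weak-coupling regime. Two natural open problems are whether the state has a charge gap and a magnetization plateau for all $U>0$, and whether its total spin survives a level splitting.

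\end{document}
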